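\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}[1]{\vspace{.5em}\noindent{\bf #1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{deffa}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{setting}[lem]{Setting}

\title{Poles of canonical Frobenius lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Deligne's theorem on the overconvergence of $q\mapsto q^p$ fails for Calabi--Yau hypersurfaces of dimension at least three. For a pencil of threefolds with irreducible connected monodromy, the canonical Frobenius lift overconverges exactly when the Yukawa coupling is constant. Otherwise its reduction modulo $p^m$ has poles of order comparable to $p^m$, and we locate these poles in terms of local $p$-adic monodromy.
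\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\ge5$. The ordinary locus of a modular curve carries a distinguished lift of Frobenius, given by $q\mapsto q^p$ in the Tate and Serre--Tate parameters. By a theorem of Deligne \cite[\S7]{dworkcycles} this lift is \textit{overconvergent}: it extends part of the way into every supersingular disc. Equivalently, its reduction modulo $p^m$ is a rational function with poles of order $O(m)$. This fact underlies the spectral theory of the operator $U_p$, and also Dwork's meromorphic continuation of the unit root zeta function of the Legendre family.

Dwork sought to extend this mechanism to other families of varieties \cite{dworkperiods}. The lifts that he had in mind preserve the Hodge filtration, and they often fail to exist, as shown by Sperber for hyper-Kloosterman sums \cite{sperber} and by Dwork--Ogus for curves \cite{dworkogus}. Families of Calabi--Yau varieties are different, because a natural candidate is always available. The canonical coordinates of Deligne--Illusie \cite{deligneillusie} only involve the slopes $0$ and $1$, and raising them to the power $p$ defines a \textit{canonical Frobenius lift} $\sigma$ on the ordinary locus. It was studied for threefolds by Stienstra \cite{stienstra}, and it belongs to the Serre--Tate theory of Achinger--Zdanowicz \cite{az} and Brantner--Taelman \cite{bt}. For certain pencils, Beukers--Vlasenko \cite{bv} describe it through the mirror map, show that it is a $p$-adic limit of rational functions, and relate it to supercongruences; see also Fu \cite{fu}.

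As far as we know, it has remained open whether Deligne's theorem holds for $\sigma$, even for the quintic pencil. The fact that $\sigma$ may move the Hodge filtration does not by itself decide the question, since the standard lift $t\mapsto t^p$ moves it too. We give a negative answer, and we find the exact order of growth of the poles. Our first result concerns the Dwork pencil
\begin{equation}\label{dwork}
x_0^{n+2}+\dots+x_{n+1}^{n+2}=(n+2)\,t\,x_0\cdots x_{n+1},
\end{equation}
and the crystal of rank $n+1$ cut out of its middle cohomology by the diagonal symmetries.

\begin{thm}[Corollary \ref{cordwork}]\label{introdwork}
Let $n\ge3$ and $p>n+2$, and let $\sigma$ be the canonical Frobenius lift of \eqref{dwork}. At each $z\in\PP^1(\overline{\mathbb{F}}_p)$, the order of the pole of $\sigma(t)$ modulo $p^m$ is either $O(m)$ or $\asymp p^m$. The second case occurs for at least one $z$. If the fibre at $z$ is smooth, it occurs if and only if the two smallest slopes of the crystal at $z$ have sum greater than $1$.
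\end{thm}

Thus $\sigma(t)$ modulo $p^m$ is a rational function of degree $\asymp p^m$. For pencils of threefolds we obtain a necessary and sufficient condition, stated in the language of Definition \ref{defcy}.

\begin{thm}[Theorem \ref{threefolds}]\label{introthree}
Let $M$ be a polarized Calabi--Yau crystal of weight $3$ on an open subset of $\PP^1$, whose connected monodromy group acts irreducibly. Then $\sigma$ is overconvergent if and only if the Yukawa coupling is constant. If it is not constant, the largest order of a pole of $\sigma(t)$ modulo $p^m$ is $\asymp p^m$.
\end{thm}

The qualitative part of the argument works over a base of any dimension.

\begin{thm}[Theorem \ref{hypersurfaces}]\label{introhyp}
Let $n\ge3$ and $p>n+2$. The canonical Frobenius lift of a versal family of ordinary hypersurfaces of degree $n+2$ in $\PP^{n+1}$ is not overconvergent.
\end{thm}

\unit{An idea of the proof.} Let $U_1$ be the part of the cohomology of slope at most $1$, and let $F^1$ be the Hodge hyperplane. The lift $\sigma$ is characterized by the condition that $F^1$ and its image under Frobenius meet $U_1$ in the same subspace. If the Yukawa coupling is not constant, these two hyperplanes are distinct. The condition is then a non-trivial linear equation on the Pl\"ucker coordinates of $U_1$, and its coefficients are as regular as $\sigma$. So an overconvergent $\sigma$ would confine $U_1$ to an overconvergent Schubert divisor. This contradicts the genericity of the slope filtration, whose strongest form is D'Addezio's parabolicity theorem \cite{parabolicity}; an elementary case of it suffices here.

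To locate the poles, we apply Frobenius repeatedly to this linear equation and recover $U_1$ from $\sigma$ with no loss in the rate of growth. We use the notion of logarithmic decay of Dwork--Sperber \cite{dworksperber}, and two ideas of Kramer-Miller \cite{km}: a gap between slopes improves the decay of the slope filtration, and in rank one any decay better than the critical rate forces finite monodromy. We need these along subsequences, so we give proofs.

\unit{Organization of the paper.} Section \ref{seccy} recalls the construction of the canonical lift and introduces the equation described above. Section \ref{secpoles} contains the local estimates. The main results are proved in Section \ref{secmain}.

\unit{Notation and conventions.} (1) We write $k=\overline{\mathbb{F}}_p$, $W=W(k)$ and $K=W[1/p]$. Frobenius lifts are semilinear for the Frobenius of $W$.

(2) The notation $a_m\asymp b_m$ means that $a_m/b_m$ lies between two positive constants for all large $m$. Implied constants may depend on $p$ and on the family.

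(3) A subspace is \textit{defined over} a subfield if it has a basis with coordinates in that subfield.

\section{Calabi--Yau crystals and canonical coordinates}\label{seccy}

Let $S=\Spec(R)$ be smooth over $W$, with connected special fibre $S_0$ and \'etale coordinates $t_1,\dots,t_h$. Let $A$ be the $p$-adic completion of $R$, let $A^\dagger\subseteq A$ be its weak completion, and let $\calK^\dagger$ be the fraction field of $A^\dagger$. A Frobenius lift of $A$ is determined by the images of the $t_i$. It is \textit{overconvergent} if these lie in $A^\dagger$, in which case it preserves $A^\dagger$.

\subsection{Calabi--Yau crystals}

Consider a free $A^\dagger$-module $M$ of rank $r$, with an integrable connection $\nabla$ and a horizontal Frobenius which make $M[1/p]$ an overconvergent $F$-isocrystal. Every Frobenius lift $\varphi$ of $A$ gives a $\varphi$-semilinear endomorphism $\Phi_\varphi$ of $M_A=M\otimes A$, defined over $A^\dagger$ if $\varphi$ is overconvergent. If $\psi(t_i)=\varphi(t_i)+pu_i$, then
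\begin{equation}\label{taylor}
\Phi_\psi(e)=\sum_{\alpha\in\mathbb{N}^h}\frac{p^{|\alpha|}u^\alpha}{\alpha!}\,\Phi_\varphi(\nabla^\alpha e),\qquad \nabla^\alpha=\prod_i\nabla(\partial/\partial t_i)^{\alpha_i}.
\end{equation}

\begin{deffa}\label{defcy}
A \textit{Calabi--Yau crystal of weight $n$} is such a module with a filtration $M=F^0\supsetneq\dots\supsetneq F^{n+1}=0$, which has free graded pieces and satisfies Griffiths transversality, such that:
\begin{enumerate}
\item $\Phi_\varphi(F^i)\subseteq p^iM_A$ for all $i$ and all $\varphi$;
\item there are sub-$F$-crystals $0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_n=M_A$ with $M_A=U_i\oplus F^{i+1}_A$, such that $U_i/U_{i-1}$ is a unit root crystal for $p^{-i}\Phi_\varphi$;
\item $M/F^1$ has rank one, and the Kodaira--Spencer map $F^1/F^2\to M/F^1\otimes\Omega^1$ is an isomorphism.
\end{enumerate}
It is \textit{polarized} if it has a perfect $(-1)^n$-symmetric pairing, horizontal and multiplied by $p^n$ under Frobenius, with $(F^i)^\perp=F^{n+1-i}$. It is a \textit{pencil} if $S_0$ is open in $\PP^1_k$ and $t=t_1$ is the standard coordinate.
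\end{deffa}

\unit{Monodromy.} The \textit{monodromy group} $G$ is the differential Galois group of $M\otimes\calK^\dagger$. A $\nabla$-stable subspace of a tensor construction over $\calK^\dagger$ comes from a unique overconvergent subisocrystal, so $G$ is Crew's geometric monodromy group \cite{crewmonodromy}. We say that the monodromy is \textit{big} if $G^\circ$ is $\mathrm{Sp}_r$ with $r\ge4$, or $\mathrm{SO}_r$ with $r\ge5$, in the standard representation.

\begin{ex}\label{esempi}
Let $n\ge3$ and $p>n+2$. After shrinking the base, the following are Calabi--Yau crystals of weight $n$ with big monodromy and $r>h+2$.
\begin{enumerate}
\item The part of the primitive de Rham cohomology of \eqref{dwork} fixed by $\{(\zeta_i)\in\mu_{n+2}^{n+2}:\prod\zeta_i=1\}$. Each $F^i/F^{i+1}$ has rank one.
\item The primitive de Rham cohomology of a versal family of hypersurfaces of degree $n+2$ in $\PP^{n+1}$, that is, of a slice transverse to the orbits of $\mathrm{GL}_{n+2}$.
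\end{enumerate}
Overconvergence is due to Berthelot \cite{berthelot}, and condition 1 to Mazur \cite{mazur}. Both crystals are generically ordinary, by \cite{yu} and \cite{illusie} respectively, which gives condition 2 \cite[1.3]{deligneillusie}. In the first case the Kodaira--Spencer map is multiplication by $x_0\cdots x_{n+1}$ in the Jacobian ring, which is visibly non-zero at $t=0$. In the second case condition 3 is Serre duality. The connected $\ell$-adic geometric monodromy groups are symplectic or special orthogonal by \cite{katzdwork} and \cite[4.4]{weil2}, \cite{katzlarsen}, and they agree with $G^\circ$ by independence of $\ell$ \cite{daddezio}.
\end{ex}

\subsection{The canonical Frobenius lift}

Fix a Calabi--Yau crystal $M$, and a surjection $\lambda:M\to A^\dagger$ with kernel $F^1$. Write $H=U_1\cap F^1_A$, so that $U_1=U_0\oplus H$. The following construction is classical; we recall it because its equation is used later.

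\begin{prop}\label{esistenza}
There is a unique Frobenius lift $\sigma$ of $A$ such that $\Phi_\sigma(H)\subseteq H$.
\end{prop}
\begin{proof}
Fix a lift $\varphi$ and a basis $e_1,\dots,e_h$ of $H$. Since $U_1$ is a sub-$F$-crystal, the condition is that $\lambda(\Phi_\sigma e_i)=0$ for all $i$. Expand this by \eqref{taylor} and divide by $p$. The constant term is integral by condition 1. The terms with $|\alpha|\ge2$ are divisible by $p$ and tend to $0$. Modulo $p$, the coefficient of $u_j$ is $\lambda(\nabla(\partial/\partial t_j)e_i)^p$ times a fixed unit, because $\Phi_\varphi$ kills $F^1$ modulo $p$ and $U_0$ is unit root. This matrix is invertible by condition 3, and Hensel's lemma applies.
\end{proof}

We call $\sigma$ the \textit{canonical Frobenius lift}. Frobenius acts on $M_A^\vee[1/p]$ by the rule $(\Phi_\sigma\xi)(\Phi_\sigma e)=\sigma(\xi(e))$, and we put
\begin{equation*}
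\lambda'=\Phi_\sigma(\lambda).
\end{equation*}
Both $\lambda$ and $\lambda'$ vanish on the hyperplane $H$ of $U_1$, and neither vanishes on $U_0$. This gives the equation on which the paper rests:
\begin{equation}\label{key}
(\lambda\wedge\lambda')\big(\textstyle\bigwedge^2U_1\big)=0.
\end{equation}

\unit{Canonical coordinates.} Let $B$ be the completed local ring of $A$ at a closed point of $S_0$. Unit root crystals over $B$ are constant. Hence there is a horizontal basis $a$ of $U_0\otimes B$ with $\Phi_\sigma a=a$, and a basis $b_1,\dots,b_h$ of $H\otimes B$ with
\begin{equation*}
\Phi_\sigma b_i=pb_i,\qquad\nabla b_i=a\otimes\eta_i.
\end{equation*}
The forms $\eta_i$ are closed by integrability, they are a basis of the continuous differentials of $B$ by condition 3, and $\sigma^*\eta_i=p\eta_i$ by horizontality. They are the forms $d\log q_i$ of \cite[1.4]{deligneillusie}. The dual derivations $\delta_i$ commute with one another and, acting through $\nabla$, satisfy $\delta_i\Phi_\sigma=p\Phi_\sigma\delta_i$.

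Let $\widehat B$ be the completion of $B[1/p]$ at the $W$-point fixed by $\sigma$. Then $\widehat B=K[\![\tau_1,\dots,\tau_h]\!]$ with $d\tau_i=\eta_i$. Let $V$ be the space of horizontal sections of $M\otimes\widehat B$. It is the standard representation of $G$, it carries a Frobenius, and the $U_i$ define subspaces $V_i\subseteq V$. The \textit{normalized period} of $s\in V$ is
\begin{equation*}
y(s)=\lambda(s)/\lambda(a)\in\widehat B.
\end{equation*}
The sections $a$ and $\tau_ia-b_i$ form a basis of $V_1$, and their normalized periods are $1$ and $\tau_i$.

If $h=1$ and $U_2/U_1$ has rank one, the \textit{Yukawa coupling} is $\delta^2y(s)$ for $s\in V_2\setminus V_1$. It is well defined up to a non-zero scalar. We compute it on one fixed residue disc.

\begin{lem}\label{yukawa}
(1) If $\lambda\wedge\lambda'$ vanishes on $U_0\wedge U_2$, then for every $s\in V_2$ the period $y(s)$ is a polynomial of degree at most $2$ in the $\tau_i$.

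(2) If $n\ge2$, the monodromy is big and $r>h+2$, then the conclusion of (1) is false.
\end{lem}
\begin{proof}
(1) Let $\xi$ be the restriction of $\lambda/\lambda(a)$ to $U_2\otimes B$. By assumption $\Phi_\sigma\xi$ is proportional to $\xi$, and evaluating at $a$ shows that $\Phi_\sigma\xi=\xi$. For $|\alpha|=3$ the form $\xi_\alpha=\delta^\alpha\xi$ therefore satisfies $\Phi_\sigma\xi_\alpha=p^{-3}\xi_\alpha$. Suppose that $\xi_\alpha$ vanishes on $U_{i-1}$, where $i\le2$. The quotient $U_i/U_{i-1}$ has a basis over $B$ of elements $c$ with $\Phi_\sigma c=p^ic$. For these $\xi_\alpha(c)=p^{3-i}\sigma(\xi_\alpha(c))$, so $\xi_\alpha(c)=0$. By induction $\xi_\alpha=0$, and all third derivatives of $y(s)=\xi(s)$ vanish.

(2) Let $I\subseteq\Sym^2V$ be the space of quadratic relations between periods. It consists of the horizontal sections of the annihilator of $\lambda^2$ and all its derivatives, so it is $G$-stable. If the conclusion of (1) holds, take $s\in V_2\setminus V_1$. Then $I$ contains an element $as-Q$ with $Q\in\Sym^2V_1$, which is non-zero of rank at most $h+2<r$.

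In the symplectic case $\Sym^2V$ is irreducible. In the orthogonal case it is the sum of a line spanned by a tensor of rank $r$, and of an irreducible representation spanned over $\overline K$ by the squares of the isotropic vectors. In both cases $I\otimes\overline K$ contains the squares of a spanning set of $V\otimes\overline K$. This forces $\lambda=0$, a contradiction.
\end{proof}

\section{Growth of poles modulo powers of $p$}\label{secpoles}

In this section we work near one missing point of a pencil.

\begin{setting}\label{setting}
Let $M$ be a pencil and let $z\in\PP^1(k)\setminus S_0$. Shrinking $S_0$ does not affect $\sigma(t)$, so we assume that $0,\infty\notin S_0$. Put $x=t-[z]$, where $[z]$ is the Teichm\"uller lift, or $x=1/t$ if $z=\infty$. Let $\varphi$ be the overconvergent lift with $\varphi(x)=x^p$, and write
\begin{equation*}
\Phi=\Phi_\varphi,\qquad\sigma(x)=x^p+pu.
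\end{equation*}
The ring $A$ embeds in the $p$-adic completion $\calO$ of $W(\!(x)\!)$. Let $\calE=\calO[1/p]$. For $g\in\calE$, let $\ord_m(g)$ be the largest $j>0$ such that the coefficient of $x^{-j}$ in $g$ has valuation less than $m$, or $0$ if there is none. This is the \textit{order of the pole of $g$ modulo $p^m$}. For vectors and matrices we take the maximum over the entries. Put
\begin{equation*}
\calE^\dagger=\{g:\ord_m(g)=O(m)\},\qquad\calE^1=\{g:\ord_m(g)=O(p^m)\}.
\end{equation*}
Then $\calE^\dagger$ is the bounded Robba ring, which is a field. An element of $A$ belongs to $A^\dagger$ if and only if it lies in $\calE^\dagger$ for every $z$. Finally, let
\begin{equation*}
L=\textstyle\bigwedge^2U_1,\qquad\Psi=p^{-1}\bigwedge^2\Phi.
\end{equation*}
The pair $(L,\Psi)$ is a unit root crystal of rank one, so it corresponds to a character $\chi:\pi_1(S_0)\to\Z_p^\times$.
\end{setting}

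Expanding coefficients in Teichm\"uller digits, every $g\in\calO$ can be written as $\sum_{i\ge0}p^ig_i$, where $g_i\in W(\!(x)\!)$ has a pole of order at most $\ord_{i+1}(g)$. We call the $g_i$ the \textit{digits} of $g$. Multiplying out digits shows that a product of $j$ factors, taken from a fixed finite subset of $\calO\cap\calE^\dagger$, has $\ord_m=O(m+j)$. The matrices $D_j$ of $\nabla(d/dx)^j$ in a basis of $M$ satisfy $D_{j+1}=dD_j/dx+D_1D_j$, so in the same way
\begin{equation}\label{derivate}
\ord_m(D_j)=O(m+j).
\end{equation}

\subsection{Growth along a subsequence}

Fix an infinite set $\Sigma$ of positive integers. For $g\in\calE^1$ we define the finite quantity
\begin{equation*}
\|g\|=\sup_{c\in\Z}\ \limsup_{m\in\Sigma}\ \frac{\ord_{m+c}(g)}{p^{m+c}},
\end{equation*}
and we let $\calE^\Sigma$ be the set of $g\in\calE^1$ with $\|g\|=0$.

\begin{lem}\label{norma}
(1) The sets $\calE^\Sigma\subseteq\calE^1$ are subfields of $\calE$ containing $\calE^\dagger$, stable under $\varphi$ and $d/dx$. For $g,g'\in\calO\cap\calE^1$ we have
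\begin{equation*}
\|g+g'\|,\ \|gg'\|\le\max(\|g\|,\|g'\|),\qquad\|pg\|=p^{-1}\|g\|,\qquad\|\varphi(g)\|=p\|g\|,
\end{equation*}
and $\|g^{-1}\|\le\|g\|$ if $g\in\calO^\times$.

(2) If $u\in\calE^\Sigma$, then $\lambda'$ has coordinates in $\calE^\Sigma$.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_j$ be taken from a fixed finite subset of $\calO\cap\calE^1$. Modulo $p^m$, their product only involves products of digits whose indices have sum less than $m$. At most one of these indices is $\ge m/2$. Hence
\begin{equation}\label{prodotto}
\ord_m(f_1\cdots f_j)\le\max_l\ord_m(f_l)+O(jp^{m/2}).
\end{equation}
This proves the assertion on products. If $g$ is a unit, its digit $g_0$ is a unit of $W(\!(x)\!)$, and $g=g_0(1-w)$ with $w\in p\calO$ and $\ord_m(w)\le\ord_m(g)+O(1)$. Applying \eqref{prodotto} to the powers $w^j$ with $j<m$ gives $\ord_m(g^{-1})\le\ord_m(g)+O(mp^{m/2})$. The remaining assertions of (1) follow from
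\begin{equation*}
\ord_m(pg)=\ord_{m-1}(g),\qquad\ord_m(\varphi g)=p\ord_m(g),\qquad\ord_m(dg/dx)\le\ord_m(g)+1.
\end{equation*}

For (2), only the terms of index less than $2m$ contribute to \eqref{taylor} modulo $p^m$. By \eqref{derivate} and \eqref{prodotto}, the matrix of $\Phi_\sigma$ has $\ord_m\le\ord_m(u)+O(mp^{m/2})$, so its entries lie in $\calE^\Sigma$. In a basis of $M$ for which $\lambda$ is the first coordinate, $\lambda'$ is the first row of the inverse matrix.
\end{proof}

The next lemma is a variant of the rank one theorem of \cite{km}.

\begin{lem}\label{rangouno}
If the line $L\otimes\calE\subseteq\bigwedge^2M\otimes\calE$ is defined over $\calE^\Sigma$, then $\chi$ has finite order on the inertia group at $z$.
\end{lem}
\begin{proof}
Let $v$ be a generator with coordinates in $\calE^\Sigma$, and write $\Psi v=\mu_0v$, where $\mu_0\in\calO^\times\cap\calE^\Sigma$. The generator $e=\mu_0^{-1}v^{\otimes(p-1)}$ of $L^{\otimes(p-1)}\otimes\calE$ satisfies
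\begin{equation*}
\Psi e=\mu e,\qquad\nabla e=\theta e\otimes dx/x,
\end{equation*}
with $\mu=\mu_0^p/\varphi(\mu_0)\in1+p\calO$ and $\theta\in\calE^\Sigma$. Write $\log\mu=\sum_ja_jx^{-j}$ and $\theta=\sum_j\theta_jx^{-j}$. Horizontality reads $p\varphi(\theta)-\theta=x\,d\log\mu/dx$, that is
\begin{equation}\label{ricorrenza}
\theta_j=ja_j+p\varphi(\theta_{j/p}),
\end{equation}
where the last term is absent if $p\nmid j$. For $i>0$ prime to $p$ this gives
\begin{equation*}
\varphi^{-\nu}\Big(\frac{\theta_{ip^\nu}}{ip^\nu}\Big)=\sum_{l=0}^\nu\varphi^{-l}(a_{ip^l}).
\end{equation*}
The right-hand side converges to some $c_i\in pW$ as $\nu\to\infty$. If $c_i\ne0$, then $\theta_{ip^\nu}$ has valuation $\nu+v_p(c_i)$ for large $\nu$. Hence $\ord_m(\theta)\ge ip^{m-1-v_p(c_i)}$ for all large $m$, which contradicts $\|\theta\|=0$.

So all the $c_i$ vanish, and $|\theta_j/j|\le\sup_{l>j}|a_l|$ for $j>0$. Therefore $g=\sum_{j>0}(\theta_j/j)x^{-j}$ belongs to $p\calO$, and $g-\varphi(g)=\sum_{j>0}a_jx^{-j}$ by \eqref{ricorrenza}. In the basis $\exp(g)e$, Frobenius is thus given by a unit of $W[\![x]\!]$. This means that $\chi^{p-1}$ is unramified at $z$.
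\end{proof}

\subsection{Upper bounds}

The first bound is an instance of the logarithmic decay of unit root subcrystals \cite{dworksperber}.

\begin{lem}\label{decadimento}
The line $L\otimes\calE$, and hence the plane $U_1\otimes\calE$, is defined over $\calE^1$.
\end{lem}
\begin{proof}
Choose a basis $e_0,\dots,e_{r-1}$ of $M$ with $F^1=\langle e_1,\dots,e_{r-1}\rangle$ and $F^2=\langle e_2,\dots,e_{r-1}\rangle$. Order the induced basis of $\bigwedge^2M$ so that $e_0\wedge e_1$ comes first. Then $L$ has a generator $(1,y)$, where $y$ is a vector over $\calO$. The matrix of $\Psi$ has entries in $\calO\cap\calE^\dagger$, all its columns but the first are divisible by $p$, and its first diagonal entry is a unit. Expressing that $\Psi(1,y)$ is proportional to $(1,y)$ and expanding the denominator, we find
\begin{equation*}
y=\sum_\alpha c_\alpha\,(p\varphi(y))^\alpha,\qquad\ord_m(c_\alpha)\le C(m+|\alpha|),
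\end{equation*}
for some constant $C$ and vectors $c_\alpha$ over $\calO$.

We show by induction on $m\ge0$ that $\ord_{m+1}(y)\le2Cp^m-C$. The term $c_0$ satisfies this bound. Modulo $p^{m+1}$, a term with $|\alpha|=j\ge1$ is a sum of products of the digit of index $d$ of $c_\alpha$ with $j$ factors $\varphi(y_{i_l-1})$, where $i_l\ge1$ and $d+\sum i_l\le m$. Put $s=\sum i_l$. By induction, such a product has a pole of order at most
\begin{equation*}
C(d+1+j)+2C\sum_lp^{i_l}-jpC\le Cd+2Cp^s-C\le2Cp^m-C.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{hensel}
Let $e\in F^1\otimes\calO$ generate $F^1/F^2\otimes\calO$ and satisfy $\lambda(\Phi_\sigma e)=0$. If $e$ has coordinates in $\calE^1$ (resp.\ in $\calE^\dagger$), then $u$ lies in $\calE^1$ (resp.\ in $\calE^\dagger$). In particular $u$ always lies in $\calE^1$.
\end{lem}
\begin{proof}
As in Proposition \ref{esistenza}, the element $\lambda(\Phi\nabla e)$ is a unit, where $\nabla$ stands for $\nabla(d/dx)$. Put $\gamma_j=\lambda(\Phi\nabla^je)/\lambda(\Phi\nabla e)\in\calO$. Then \eqref{taylor} gives
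\begin{equation*}
u=-\frac{\gamma_0}{p}-\sum_{j\ge2}\frac{p^{j-1}}{j!}\gamma_ju^j.
\end{equation*}
For $j\ge2$ the valuation $v$ of $p^{j-1}/j!$ satisfies $v\ge1$ and $j-1\le2v$. Modulo $p^{m+1}$, the term of index $j$ is a sum of products of the digit of index $d$ of $\gamma_j$ with digits $u_{i_1},\dots,u_{i_j}$, where $v+d+s\le m$ and $s=\sum i_l$. In particular each $i_l<m$, so we may argue by induction on $m$.

In the first case, Leibniz's rule and \eqref{derivate} give $\ord_m(\gamma_j)\le C(p^m+j)$. We claim that $\ord_{m+1}(u)\le ap^m$ with $a=p^2C+5C$. This holds for $\gamma_0/p$. Since $\sum p^{i_l}\le p^s+j-1$ and $p\ge5$, each of the products above has a pole of order at most
\begin{equation*}
C(p^{d+1}+j)+a(2v+1)p^s\le2Cp^m+\tfrac35ap^m\le ap^m.
\end{equation*}

In the second case $\ord_m(\gamma_j)\le C(m+j)$, and we claim that $\ord_{m+1}(u)\le8Cm+2C$. Again this holds for $\gamma_0/p$, and each product has a pole of order at most
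\begin{equation*}
C(d+1+j)+8Cs+2Cj\le8C(v+d+s)+2C.
\end{equation*}

For the last assertion, take for $e$ a generator of $H\otimes\calO$. By Lemma \ref{decadimento} it can be chosen with coordinates in $\calE^1$.
\end{proof}

\section{Canonical lifts and monodromy}\label{secmain}

\subsection{Pencils}

We keep the notation of Setting \ref{setting}. Since $\sigma(t)$ equals $\varphi(t)+pu$ or $(x^p+pu)^{-1}$, it lies in one of the fields $\calE^\dagger$, $\calE^\Sigma$, $\calE^1$ exactly when $u$ does.

\begin{thm}\label{dicotomia}
Let $M$ be a pencil such that $U_2/U_1$ has rank one and the Yukawa coupling is not constant. Let $z\in\PP^1(k)\setminus S_0$.
\begin{enumerate}
\item If $\chi$ has finite order on the inertia group at $z$, then $\ord_m(\sigma(t))=O(m)$.
\item Otherwise $\ord_m(\sigma(t))\asymp p^m$.
\end{enumerate}
\end{thm}
\begin{proof}
In the first case, $L\otimes\calE$ descends to a $(\varphi,\nabla)$-module over $\calE^\dagger$ by \cite{crew}. Extension of scalars from $\calE^\dagger$ to $\calE$ is fully faithful on $(\varphi,\nabla)$-modules \cite[Theorem 5.1]{kedlaya}, so the inclusion of $L$ in $\bigwedge^2M$ descends too. Then $U_1$ and $H$ are defined over $\calE^\dagger$, and Lemma \ref{hensel} gives the claim.

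The bound $O(p^m)$ always holds, by the same lemma. Assume that $\liminf_m p^{-m}\ord_m(\sigma(t))=0$. We have to show that $\chi$ has finite order on inertia. Choose integers $m_l\ge2l$ such that $\ord_{m_l}(\sigma(t))\le p^{m_l-2l}$, and take $\Sigma=\{m_l-l:l\ge1\}$. Then $\sigma(t)\in\calE^\Sigma$, so $\lambda'$ has coordinates in $\calE^\Sigma$ by Lemma \ref{norma}. By Lemma \ref{rangouno} it suffices to prove that $L\otimes\calE$ is defined over $\calE^\Sigma$. In the rest of the proof all modules are taken over $\calO$.

\textit{Step 1: a submodule with a gap in its slopes.} Let $N\subseteq\bigwedge^2M$ be the common kernel of the forms $\Phi^j(\lambda\wedge\lambda')$ for $j\ge0$. It is a direct summand, stable under $\Psi$, with a basis over the discrete valuation ring $\calO\cap\calE^\Sigma$. By \eqref{key} it contains $L$.

Let $P=U_0\wedge U_2$. This is a $\Psi$-stable direct summand containing $L$, and $P/L$ has rank one. By Lemma \ref{yukawa}(1) the form $\lambda\wedge\lambda'$ does not vanish on $P$. Hence $N\cap P=L$, and $N/L$ embeds in $(\bigwedge^2M)/P$. Now $M$ is the direct sum of the modules $U_i\cap F^i$, and those with $i\le2$ have rank one. So $P$ is complementary to the third step of the Hodge filtration of $\bigwedge^2M$, and $\Psi$ is divisible by $p^2$ on $(\bigwedge^2M)/P$. It follows that $\Psi^j$ is divisible by $p^{2j-c}$ on $N/L$, for a constant $c$. We fix $j\ge1$ such that
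\begin{equation}\label{gap}
\Psi^j(N)\subseteq L+p^{j+1}N.
\end{equation}

\textit{Step 2: recovering $L$ from $N$.} The ring $\calO\cap\calE^\Sigma$ surjects onto $\calO/p^{j+1}$. We can therefore find a basis of $N$ over this ring whose first vector generates $L$ modulo $p^{j+1}$. In this basis $L$ has a generator $(1,y)$ with $y\equiv0\bmod p$, and $y$ has entries in $\calE^1$ by Lemma \ref{decadimento}. By \eqref{gap}, the matrix of $\Psi^j$ has the block form
\begin{equation*}
\begin{pmatrix}\alpha&\beta\\p^{j+1}\gamma&p^{j+1}\Delta\end{pmatrix},
\end{equation*}
where $\alpha,\beta,\gamma,\Delta$ have entries in $\calO\cap\calE^\Sigma$ and $\alpha$ is a unit. Since $L$ is stable under $\Psi^j$,
\begin{equation*}
y=p^{j+1}\,\frac{\gamma+\Delta\,\varphi^j(y)}{\alpha+\beta\,\varphi^j(y)},
\end{equation*}
and the denominator is a unit. Lemma \ref{norma} now gives $\|y\|\le p^{-j-1}p^j\|y\|$. So $\|y\|=0$, as required.
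\end{proof}

Next we determine where the second case occurs.

\begin{prop}\label{dove}
Let $M$ be a pencil of rank at least $3$.

(1) If the monodromy group acts irreducibly, then $\chi$ has infinite order on the inertia group at some $z$.

(2) Suppose that $M$ extends over $z$ as an $F$-crystal. Then $\chi$ has infinite order on the inertia group at $z$ if and only if the two smallest slopes of $M$ at $z$ have sum greater than $1$.
\end{prop}
\begin{proof}
(1) A unit root $F$-isocrystal on a curve with finite local monodromy is overconvergent \cite{crew}. If this were the case for $L$, its inclusion in $\bigwedge^2M[1/p]$ would be overconvergent by full faithfulness \cite[Theorem 1.1]{kedlaya}. Then $U_1$ would be defined over $\calK^\dagger$, contradicting irreducibility.

(2) The sum is at least $1$ by semicontinuity, with equality exactly when $\Psi$ has the slope $0$ at $z$. In that case the slope $0$ has multiplicity one at $z$, so $L$ extends to a unit root crystal over $k[\![x]\!]$ by \cite[2.4.2]{katzslope}, and $\chi$ is unramified. Conversely, suppose that $\chi^j$ is unramified for some $j\ge1$. Then $(\bigwedge^2M)^{\otimes j}\otimes\calO$ has a non-zero horizontal vector fixed by $\Psi$. Morphisms of $F$-crystals over $k(\!(x)\!)$ extend over $k[\![x]\!]$ \cite[Theorem 1.1]{dejong}, so this vector extends. Being horizontal, it has non-zero value at $x=0$. Hence $\Psi^{\otimes j}$ has the slope $0$ at $z$, and so does $\Psi$.
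\end{proof}

\begin{cor}\label{cordwork}
For the Dwork pencil with $n\ge3$ and $p>n+2$, the pole order $\ord_m(\sigma(t))$ at each $z$ is either $O(m)$ or $\asymp p^m$, and the second case occurs. At a smooth fibre, it occurs if and only if the two smallest slopes have sum greater than $1$.
\end{cor}
\begin{proof}
By Example \ref{esempi} and Lemma \ref{yukawa}(2), the monodromy is irreducible and the Yukawa coupling is not constant. At points of $S_0$ there is no pole and the two slopes are $0$ and $1$. At the other points, apply Theorem \ref{dicotomia} and Proposition \ref{dove}.
\end{proof}

\begin{thm}\label{threefolds}
Let $M$ be a polarized pencil of weight $3$ such that $G^\circ$ acts irreducibly. If the Yukawa coupling is constant, then $\sigma$ is overconvergent. Otherwise $\max_z\ord_m(\sigma(t))\asymp p^m$.
\end{thm}
\begin{proof}
All the Hodge numbers are $1$, so the second assertion follows from Theorem \ref{dicotomia} and Proposition \ref{dove}(1).

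Suppose that the Yukawa coupling is constant. Choose $s_i\in V_i\setminus V_{i-1}$ and put $y_i=y(s_i)$, arranging that $y_0=1$ and $y_1=\tau$. Then $y_2$ is a polynomial of degree at most $2$. For slope reasons $s_i$ and $s_j$ are orthogonal when $i+j<3$, so the vectors $s_i^*,s_j^*$ of the dual basis are orthogonal when $i+j>3$. By Griffiths transversality, $\lambda$ is orthogonal to $\delta\lambda$. In coordinates, this says that $\delta y_3$ is a linear combination of the $y_i\delta y_j-y_j\delta y_i$ with $i,j\le2$. Hence $y_3$ is a polynomial of degree at most $3$. The $y_i$ are linearly independent by irreducibility, so we may choose the $s_i$ with $y_i=\tau^i$.

The space $I\subseteq\Sym^2V$ of quadratic relations between periods therefore cuts out a twisted cubic $C\subseteq\PP(V^\vee)$, and $\lambda$ is a $\widehat B$-point of $C$. Likewise $\Phi_\sigma(I)$ cuts out a twisted cubic $C'$ containing $\lambda'$. The space $I$ comes from an overconvergent subisocrystal of $\Sym^2M[1/p]$, and $\Phi_\sigma(I)$ from its image under Frobenius. So $C$ and $C'$ are both $G$-stable. As $G^\circ$ is irreducible, it surjects onto $\mathrm{Aut}(C)=\mathrm{PGL}_2$, whose only one-dimensional orbit in $\PP^3$ is $C$. Thus $C'=C$.

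A point of $C$ with $y_0\ne0$ is determined by $y_1/y_0$, and $\lambda$, $\lambda'$ are proportional on $U_1$ by \eqref{key}. So they are proportional, which means that $\Phi_\sigma(F^1)\subseteq F^1_A$. Now apply Lemma \ref{hensel} at every $z$, with $e\in F^1\subseteq M$ lifting a generator of $F^1/F^2$.
\end{proof}

In particular, for these pencils the constancy of the Yukawa coupling on one ordinary residue disc implies its constancy on all of them.

\subsection{Bases of arbitrary dimension}

\begin{thm}\label{hypersurfaces}
Let $M$ be a Calabi--Yau crystal of weight at least $2$, with big monodromy and $r>h+2$. Then $\sigma$ is not overconvergent. In particular this holds for versal families of ordinary hypersurfaces of degree $n+2$ in $\PP^{n+1}$, when $n\ge3$ and $p>n+2$.
\end{thm}
\begin{proof}
By Lemma \ref{yukawa}, the form $\lambda\wedge\lambda'$ is non-zero. If $\sigma$ is overconvergent, this form is defined over $\calK^\dagger$. Let $Q\subseteq\bigwedge^2M^\vee\otimes\calK^\dagger$ be the subspace spanned by it and all its derivatives. Since $U_1$ is horizontal, \eqref{key} shows that $Q$ annihilates $\bigwedge^2U_1$. So, after extending scalars, we obtain a $G^\circ$-stable subspace of $\bigwedge^2V^\vee$ such that both it and its annihilator contain a non-zero decomposable tensor.

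There is no such subspace. In the orthogonal case $\bigwedge^2V$ is irreducible. In the symplectic case, either a non-zero proper stable subspace or its annihilator is the line spanned by the symplectic tensor, which has rank $r\ge4$. The last assertion follows from Example \ref{esempi}.
\end{proof}

\end{document}
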